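\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Localization on $2$ sites for VRBRW]{Localization on $2$ sites for vertex reinforced branching random walks on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertex reinforced random walk on $\Z$ indexed by a critical Galton--Watson tree conditioned to survive. Schapira conjectured that it localizes almost surely on $2$ sites when the weight is non-decreasing and reciprocally summable. We prove this for all regularly varying weights of index larger than $1$, and for all weights which grow at least geometrically. Without these extra assumptions, we rule out localization on $3$ sites. This relies on a sharp threshold for time-dependent urns: Rubin's fixation criterion holds for every non-decreasing weight if and only if the number of balls added at each step is at most of the order of the square root of the content of the urn.
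\end{abstract}

\maketitle

\section{Introduction}

The \emph{vertex reinforced branching random walk} (VRBRW) was introduced by Schapira \cite{Sch} in 2026. Let $\mu$ be an offspring distribution with mean $1$ and variance $v\in(0,\infty)$, and consider the associated Galton--Watson tree conditioned to survive, also known as Kesten's tree \cite{K}. Its vertices are particles living on $\Z$, and the root sits at $0$. Write $Z_n(x)$ for the number of particles of generation at most $n$ located at $x$. Given a non-decreasing weight $w:\N\to(0,\infty)$, the children of a particle of generation $n$ located at $x$ are placed independently, at $x\pm1$ with probability
\[
\frac{w(Z_n(x\pm1))}{w(Z_n(x-1))+w(Z_n(x+1))}.
\]
We are interested in the set $R':=\{x : Z_\infty(x)=\infty\}$.

\medskip

If the tree is replaced by a half-line, one recovers the vertex reinforced random walk of Pemantle \cite{P}, for which much is known. With linear weight, that walk ends up on $5$ sites \cite{PV,T1}. Under the condition
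\begin{equation}\label{strong}
\sum_{n\ge0}\frac1{w(n)}<\infty,
\end{equation}
it ends up on $2$ sites. This was stated by Volkov \cite{V} and proved, for non-decreasing weights, by Basdevant, Schapira and Singh \cite{BSS}, who also characterized localization on $4$ sites.

\medskip

The branching case is less well understood. Schapira conjectured that \eqref{strong} again forces $|R'|=2$ almost surely. He proved that, under \eqref{strong}, the VRBRW a.s.\ visits finitely many sites and that $|R'|=2$ has positive probability \cite[Proposition 1.1]{Sch}. He obtained almost sure localization on two sites for the process \emph{restricted to three sites} with very fast weights, such as $w(n)=e^{cn}$, and left the extension to $\Z$ as an open problem, even for these weights. To our knowledge, the conjecture was not known for any $w$. Our main result establishes it in the polynomial and exponential regimes.

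\begin{theo}\label{main}
Let $w$ be non-decreasing and assume one of the following:
\begin{itemize}
\item[(a)] $w$ is regularly varying with index $\alpha>1$;
\item[(b)] $\liminf_n w(n+1)/w(n)>1$.
\end{itemize}
Then $|R'|=2$ almost surely.
\end{theo}

We do not obtain the conjecture in full generality: the theorem covers neither $n\log^2 n$, nor $e^{\sqrt n}$, nor irregular weights. For such weights, we can exclude the first possible obstruction.

\begin{theo}\label{three}
If $w$ is non-decreasing and \eqref{strong} holds, then $|R'|\ne3$ almost surely.
\end{theo}

On three sites, the VRBRW is a \emph{time-dependent urn}. Such an urn starts with $R_0$ red and $B_0$ blue balls. At step $n+1$, it receives a prescribed number $\sigma_{n+1}\ge1$ of balls, each of them red with probability $w(R_n)/(w(R_n)+w(B_n))$, independently. We set $\tau_n:=R_n+B_n$ and say that the urn \emph{fixates} if $\min(R_\infty,B_\infty)<\infty$. When $\sigma_n\equiv1$, Rubin's theorem \cite{Dav} states that \eqref{strong} is equivalent to almost sure fixation. Schapira \cite{Sch} extended it to bounded sequences $(\sigma_n)$; power weights had been studied earlier in \cite{Sid,RT}. We find the exact range of validity of this criterion.

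\begin{theo}\label{urn}
For any sequence $(\sigma_n)$, we have
\[
\begin{array}{c}\text{the urn fixates a.s.\ for every}\\ \text{non-decreasing $w$ satisfying \eqref{strong}}\end{array}
\quad\Longleftrightarrow\quad \sigma_{n+1}=O(\sqrt{\tau_n}).
\]
\end{theo}

Generation $n$ of Kesten's tree has size of order $n$, so the VRBRW lies exactly at this threshold. The proof also shows that the condition $\sum_n\sigma_{n+1}/w(\lceil\tau_n/2\rceil)<\infty$, proposed in \cite{Sch} as a criterion for fixation, is not sufficient, already for $\sigma_n=n^2$.

\medskip

Our starting point is the tie-breaking argument used in \cite{BSS}, which goes back to Tarr\`es \cite{T2} and builds on the continuous time constructions of \cite{Dav,Sel}. When the walk is built from exponential clocks, three or more sites can be visited forever only if certain total clock times coincide. The walk depends monotonically on each clock, so that shifting one of them destroys the coincidence. For the VRBRW, this monotonicity is lost, because all the particles of a generation move before the weights are updated. We replace it, in case (a), by the approximate monotonicity of a quadratic form in the difference of two realizations, and we break the tie by speeding up the clocks of one edge. The identity behind this is classical for convex Hamiltonian systems, and the use of fluctuations to escape from an unstable state is in the spirit of \cite{P0}. Case (b) uses instead the fluctuations of the offspring numbers.

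\medskip

Section \ref{securn} deals with urns and contains the proof of Theorem \ref{urn}. In Section \ref{secbrw}, we construct the VRBRW from clocks and prove Theorem \ref{three}. Theorem \ref{main} is proved in Section \ref{secproof}. A standard estimate on random walks is deferred to the appendix.

\section{Time-dependent urns}\label{securn}

\subsection{The weight $w$ and the error scale}
From now on, $w$ is non-decreasing and satisfies \eqref{strong}. We set $w(t):=w(\lfloor t\rfloor\vee0)$ for real $t$, and
\[
W(t):=\int_t^\infty\frac{du}{w(u)}.
\]
An integer $k\ge1$ is called a \emph{record} if $j/w(j)\le k/w(k)$ for all $j\ge k$. Since $j/w(j)\to0$, there are infinitely many records. Fluctuations occurring after the scale $k$ will be measured with the non-decreasing function
\[
e_k(t):=\sqrt k\,\max(1,t/k)^{2/3}.
\]
It satisfies $t\le e_k(t)^2$, $e_k(t)\le (k\vee t)/\sqrt k$, and $e_k(\lambda t)\le\lambda e_k(t)$ for $\lambda\ge1$.

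\subsection{Fixation}
The next result refines the comparison of time-lines made in \cite{Sch} for bounded sequences.

\begin{prop}\label{fix}
Suppose that, for some $A$ and infinitely many records $k$,
\begin{equation}\label{batch}
\sigma_{n+1}\le A\,e_k(\tau_n)\qquad\text{for all } n\ge0.
\end{equation}
Then the urn fixates a.s.
\end{prop}

\begin{proof}
By L\'evy's $0$--$1$ law, it is enough to bound from below the probability of fixation given the first $n_0$ steps, uniformly in $n_0$ and in these steps. Let $K$ be a large constant. Take a large record $k$ satisfying \eqref{batch}, and let $n$ be the first index with $\tau_n\ge k/2$, so that $\tau_n\le k$. Each ball has the leading colour with probability at least $1/2$. Hence $|R_n-B_n|$ stochastically dominates a sum of $\tau_n-\tau_{n_0}$ independent fair signs, and exceeds $K\sqrt k$ with probability at least $c(K)>0$. By symmetry, we may assume that $R_n\ge B_n+K\sqrt k$. We show that fixation then has probability at least $1/2$. Below, constants $C$ depend only on $A$.

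Take two independent Poisson processes $P^R,P^B$ of rate $1$. To perform step $j+1>n$, run them at speeds $w(R_j)$ and $w(B_j)$ until they have rung $\sigma_{j+1}$ times in total, and let $T_j$ be the time this takes. By Lemma \ref{rw}, with probability at least $1/2$, both processes satisfy $|P(u)-u|\le Ce_k(u)$ for all $u$. For $k$ large, this implies
\begin{equation}\label{inverse}
|P(u)-u|\le Ce_k(P(u))\qquad\text{for all }u\ge0.
\end{equation}
Suppose that \eqref{inverse} holds and that the urn does not fixate. Let $n'\le\infty$ be the first index after $n$ at which blue catches up with red. Then $B_{n'}\ge R_{n'}$, both being infinite if $n'=\infty$. For $z\in\N$, set
\[
L^R(z):=\sum_{n\le j<n'}w(R_j)T_j1_{\{R_j\le z\}},\qquad \nu(z):=\frac1{w(z)}-\frac1{w(z+1)},
\]
and define $L^B$ in the same way. The two colours have used the same amount of time, which reads
\begin{equation}\label{tie}
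\sum_z\nu(z)L^R(z)=\sum_{n\le j<n'}T_j=\sum_z\nu(z)L^B(z).
\end{equation}
For $z<R_n$, we have $L^R(z)=0$. Let $z\ge R_n$. The steps counted in $L^R(z)$ have $\tau_j\le2z$, so that the last one adds at most $2Ae_k(z)$ balls. Thus $P^R(L^R(z))\le z\wedge R_{n'}-R_n+2Ae_k(z)$, while $P^B(L^B(z))\ge z\wedge B_{n'}-B_n$. By \eqref{inverse}, the sums in \eqref{tie} are finite and
\[
L^B(z)-L^R(z)\ge K\sqrt k-Ce_k(z)\qquad\text{for }z\ge R_n.
\]
For $K\ge C$, the right-hand side is non-negative when $z\le k$. Since $R_n\le k$ and $w(2^ik)\ge2^iw(k)$, we deduce from \eqref{tie} that
\[
\frac{K\sqrt k}{w(k)}\le C\sum_{z\ge k}\nu(z)e_k(z)\le C\sum_{i\ge0}\frac{e_k(2^{i+1}k)}{w(2^ik)}\le \frac{C'\sqrt k}{w(k)}.
\]
This is impossible when $K>C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{urn}]
If $\sigma_{n+1}=O(\sqrt{\tau_n})$, then \eqref{batch} holds for all $k$ and the urn fixates. Otherwise, we can choose $n_1<n_2<\dots$ such that $\sum_i\tau_{n_i+1}/\sigma_{n_i+1}^2$ is as small as we wish. Consider the urn with constant weight. By Chebyshev's inequality, with probability at least $1/2$, we have $|R_n-B_n|<\sigma_{n_i+1}/2$ for $n\in\{n_i,n_i+1\}$ and all $i$. On this event, both colours cross the level
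\[
\ell_i:=\tau_{n_i}/2+\sigma_{n_i+1}/4
\]
during step $n_i+1$. Therefore $R_n$ and $B_n$ always belong to the same interval of the partition $[0,\ell_1),[\ell_1,\ell_2),\dots$ If $w$ is constant on the integers of each of these intervals, the urn with weight $w$ can be coupled so as to coincide, on this event, with the previous one. It then fails to fixate. Finally, the values of $w$ may be chosen to increase so fast that both \eqref{strong} and $\sum_n\sigma_{n+1}/w(\lceil\tau_n/2\rceil)<\infty$ hold.
\end{proof}

\section{Vertex reinforced branching random walk}\label{secbrw}

\subsection{The tree}
Let now $\sigma_n$ be the size of generation $n$, and set
\[
\tau_n:=\sigma_0+\dots+\sigma_n,\qquad n_k:=\inf\{n:\tau_n\ge k\}.
\]
Up to generation $n$, the law of Kesten's tree has density $\sigma_n$ with respect to the Galton--Watson law (see \cite{K,LPP}). It may therefore be grown as follows. In each generation, one particle is chosen uniformly at random and declared \emph{special}. Its number of children has law $(i\mu(i))_{i\ge1}$, whose mean is $1+v$. The other particles are \emph{ordinary} and reproduce according to $\mu$. Note that the special particles are chosen afresh in each generation and need not form a line of descent.

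Call \emph{excess} of a particle its number of children minus one, and let $U_n\ge0$ be the total excess of the special particles of generations $0,\dots,n$. Then $U_n\sim vn$ a.s. We also have $\sigma_n\to\infty$ a.s. Indeed, $1/\sigma_n$ is a supermartingale, and $\sigma_n$ cannot be eventually constant because $\mu(0)>0$.

\begin{lem}\label{tree}
For each $\varepsilon>0$, there exists $A$ such that, for every $k\ge1$,
\[
\pp\{n+U_n+\sigma_{n+1}\le Ae_k(\tau_n)\text{ for all }n\ge0\}\ge1-\varepsilon.
\]
In particular, $n+\sigma_{n+1}=O(\tau_n^{2/3})$ a.s.
\end{lem}

\begin{proof}
The excesses of the ordinary particles, listed generation by generation, are the steps of a centred random walk $S$, and
\begin{equation}\label{pop}
\sigma_{n+1}=1+U_n+S_{\tau_n-n-1}.
\end{equation}
By Lemma \ref{rw} and the law of large numbers, for $A_1$ large, the following hold with probability at least $1-\varepsilon$: $|S_j|\le A_1e_k(j)$ and $U_j\le A_1(j+1)$ for all $j$, and $U_j\ge vj/2$ for $j\ge A_1$. Set $e:=e_k(\tau_n)$. For $n\ge2A_1$, summing \eqref{pop} over the last $\lfloor n/2\rfloor$ generations gives
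\[
e^2\ge\tau_n\ge\lfloor n/2\rfloor(vn/4-A_1e).
\]
Thus $n\le Ce$, and the bounds on $U_n$ and $\sigma_{n+1}$ follow.
\end{proof}

\subsection{Clocks}
Attach to each oriented edge $(x,y)$ of $\Z$ a Poisson process $P_{x,y}$ of rate $1$, these processes being independent of each other and of the tree. Suppose that generation $n$ has been placed. At each site $x$, run $P_{x,x-1}$ and $P_{x,x+1}$ at speeds $w(Z_n(x-1))$ and $w(Z_n(x+1))$. Whenever one of them rings, send along the corresponding edge a child of one of the particles at $x$. Stop when no child is left, and let $T_n(x)$ be the time elapsed. By lack of memory, this produces the VRBRW. Set
\[
\Lambda_n(x,y):=\sum_{j<n}w(Z_j(y))T_j(x),\qquad N_n(x,y):=P_{x,y}(\Lambda_n(x,y)).
\]
Thus $N_n(x,y)$ counts the jumps from $x$ to $y$ up to generation $n$. We write $D_n(x):=N_n(x,x-1)+N_n(x,x+1)$, and $\pi_n(x)$ for the number of particles of generation $n$ at $x$.

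Let $\kF_n$ contain all the information used to place generations $0,\dots,n$. At any stopping time, the unused parts of the clocks are independent Poisson processes, independent of the past and of the tree. Moreover, a particle is placed before it reproduces. Hence, even conditionally on the clocks, the excesses of the successive ordinary particles located in a given set are i.i.d., and disjoint sets give independent sequences.

\begin{lem}\label{depart}
On $\{Z_\infty(x)=\infty\}$, we have $D_{n+1}(x)\sim Z_n(x)$ a.s.
\end{lem}

\begin{proof}
The difference $D_{n+1}(x)-Z_n(x)$ is the total excess of the particles located at $x$ up to generation $n$. By the conditional Borel--Cantelli lemma, the number of special ones among them is $O(1+\sum_{j\le n}\pi_j(x)/\sigma_j)$, which is $o(Z_n(x))$. It remains to apply the law of large numbers to both kinds of particles.
\end{proof}

\subsection{Reduction to a finite interval}
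As recalled above, the VRBRW a.s.\ visits finitely many sites. Hence all generations are eventually contained in $R'$, and $|R'|\ge2$. Kesten's tree consists of one infinite ray with finite trees attached to it, so all particles of a late enough generation descend from any given vertex of the ray. It follows that $R'$ is an interval.

Suppose that $\pp\{|R'|=m\}>0$ for some $m\ge3$. After relabelling the sites, we can then find $n_0$ such that the event
\[
\kE:=\{R'=V\text{ and all generations }n\ge n_0\text{ lie in }V\},\qquad V:=\{1,\dots,m\},
\]
has positive probability. Our task is to show that this cannot be.

\begin{proof}[Proof of Theorem \ref{three}]
Let $m=3$. We may assume that, on $\kE$, generation $n_0$ lies at site $2$. From then on, consider the process reflected on $V$, built with the same tree and clocks. It agrees with the VRBRW on $\kE$. Given the tree and $\kF_{n_0}$, its local times at $1$ and $3$ form an urn which receives $\sigma_{n_0+1},\sigma_{n_0+3},\dots$ balls. On $\kE$, Lemmas \ref{tree} and \ref{depart} show that the content of this urn at generation $n$ is equivalent to $\tau_n/2$. Furthermore, by Fatou's lemma, there is a.s.\ some $A$ for which the event in Lemma \ref{tree} occurs for infinitely many records $k$. Thus Proposition \ref{fix} applies a.s.\ on $\kE$, and one of the sites $1$ and $3$ is not in $R'$. Hence $\pp\{\kE\}=0$.
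\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We assume that $\pp\{\kE\}>0$ for some $m\ge3$ and derive a contradiction in each case. The notation $x\sim y$ means that $x$ and $y$ are neighbours in $V$.

\subsection{Regularly varying weights}
Assume (a). By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there exists $\alpha'>1$ such that
\begin{equation}\label{potter}
w(2t)\le Cw(t),\qquad w(\lambda t)\ge c\lambda^{\alpha'}w(t)\qquad\text{for }t,\lambda\ge1.
\end{equation}
We first check that all the local times in $V$ are of the same order.

\begin{lem}\label{compar}
There exists $c_0>0$ such that, a.s.\ on $\kE$, we have $Z_n(x)\ge c_0\tau_n$ for all $x\in V$ and all large $n$.
\end{lem}

\begin{proof}
Let $x\in V$ and $\Lambda_j(x):=\Lambda_j(x,x-1)+\Lambda_j(x,x+1)$. The law of large numbers for the clocks and Lemma \ref{depart} give
\[
\Lambda_{j+1}(x)\sim Z_j(x)\le(1+o(1))\big(Z_j(x-1)+Z_j(x+1)\big).
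\]
Take $n$ large, and suppose that $Z_n\ge z$ at one of the sites $x-1,x,x+1$. Then, for every $j\ge n$, one neighbour of $x$ has local time at least $(z\vee\Lambda_{j+1}(x))/3$. Therefore
\begin{equation}\label{rest}
\sum_{j\ge n}T_j(x)\le\int_0^\infty\frac{d\lambda}{w((z\vee\lambda)/3)}\le\frac{Cz}{w(z)}.
\end{equation}

Let $Z^{(1)}_n\le\dots\le Z_n^{(m)}$ be the ordered local times in $V$. We prove by induction on $i$ that $Z_n^{(i)}\le L_iZ_n^{(1)}$ for all large $n$, with $L_i$ deterministic. Assume this for some $i<m$, and fix $K>17mL_i$. Suppose that, for a large $n$,
\[
Z_n^{(i+1)}\ge L\ell,\qquad\text{where }\ell:=Z_n^{(i)}
\]
and $L\ge K$ is a large constant. Let $I$ be the set of the $i$ least visited sites of $V$ at time $n$, and $n'$ the first generation at which one of them reaches local time $K\ell$. Let $B$ be the set of sites of $V$ within distance $1$ of $V\setminus I$. For neighbours $x\in B$ and $y\in I$, \eqref{rest} and \eqref{potter} yield
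\[
\Lambda_{n'}(x,y)-\Lambda_n(x,y)\le CL\ell\,\frac{w(K\ell)}{w(L\ell)}\le\ell
\]
if $L$ is large enough. Since $N_n(x,y)\le\ell$, we get $N_{n'}(x,y)\le4\ell$. Hence at most $8m\ell$ jumps from $B$ to $I$ occur up to generation $n'$.

Now $V\setminus B\subset I$, and the number of jumps out of $V\setminus B$ exceeds the number of jumps into it by at most
\[
1+\sum_{x\in V\setminus B}\big(D_{n'}(x)-Z_{n'-1}(x)\big)=o(K\ell).
\]
Thus any site of the non-empty set $I\cap B$ has local time at most $17m\ell$ at generation $n'$. As $Z_{n'}^{(i)}\ge K\ell$, this contradicts the induction hypothesis. We may therefore take $L_{i+1}=LL_i$.
\end{proof}

Increasing $n_0$ and reducing $\kE$, we assume that the bound of Lemma \ref{compar} holds on $\kE$ for all $n\ge n_0$.

\medskip

We now shift the clocks of the edge $\{1,2\}$. Fix $K$ large and $\delta>0$ small, and set
\[
p(u):=K\sqrt k\,\min\big(1,u/(\delta k)\big),\qquad e_n^*:=e_k(\tau_n).
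\]
Let $\tilde P_{x,y}$ be the part of $P_{x,y}$ which is unused at generation $n_k$. For $\iota\in\{0,1\}$, let $\kG_\iota$ be the event on which:
\begin{itemize}
\item[(i)] $U_n+\sigma_{n+1}\le Ae^*_n$ for all $n$;
\item[(ii)] for all $x\in V$ and all $j$, the total excess of the first $j$ ordinary particles at $x$ from generation $n_k$ on is at most $Ae_k(j)$ in absolute value;
\item[(iii)] $|\tilde P_{x,y}(u)-u-\iota\, p(u)1_{\{\{x,y\}=\{1,2\}\}}|\le e_k(u)$ for all $x\sim y$ and $u\ge0$.
\end{itemize}

\begin{lem}\label{two}
There exists $A$ such that, for any $K,\delta$ and all large $k$, one can find a realization in $\kE\cap\kG_0$ and a realization in $\kE\cap\kG_1$ which agree up to generation $n_k$, with $n_k\ge n_0$.
\end{lem}

\begin{proof}
We condition on $\kF_{n_k}$. By Lemma \ref{tree}, we can choose $A$ so that, outside an event of probability $\pp\{\kE\}/2$, (i) has conditional probability at least $3/4$. By Lemma \ref{rw}, we can also ensure that (ii) has conditional probability at least $3/4$. Both bounds remain true if we further condition on the clocks. The same lemma shows that (iii) has conditional probability at least some $c=c(K,\delta)>0$ when $k$ is large. Hence, outside the exceptional event, $\pp\{\kG_\iota\mid\kF_{n_k}\}\ge c/2$ for both values of $\iota$. Since $\pp\{\kE\mid\kF_{n_k}\}\to1_\kE$ a.s., there is, for large $k$, an event of positive probability on which $n_k\ge n_0$ and both $\kE\cap\kG_0$ and $\kE\cap\kG_1$ have positive conditional probability.
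\end{proof}

The rest of the argument is deterministic. \emph{Constants, including those implicit in $O(\cdot)$ and $\asymp$, may depend on $w,m,c_0,A$ but not on $K,\delta,k$. The integer $k$ is taken large enough in terms of $K$ and $\delta$.}

Consider either of the two realizations. Write $w_n(x):=w(Z_n(x))$, so that $w_n(x)\asymp w(\tau_n)$ for $x\in V$ and $n\ge n_k$. We introduce a new time scale by setting
\[
\phi_n(x):=\frac{T_n(x)}{w_n(x)},\qquad\theta_n:=\sum_{j=n_k}^{n-1}\phi_j(1),\qquad\Phi:=\lim_n\theta_n.
\]
For $t\in[\theta_n,\theta_{n+1})$, let $z_x(t):=Z_n(x)$, $\tau(t):=\tau_n$ and $e(t):=e_n^*$. Finally, let
\[
r_x(t):=\int_t^\Phi w(z_x(s))\,ds,\qquad t_*:=\frac{C_*\delta k}{w(k)^2},
\]
where $C_*$ is a large constant.

\begin{lem}\label{ode}
There is a non-decreasing function $q$, with values in $[0,\iota K\sqrt k]$ and equal to $\iota K\sqrt k$ on $[t_*,\Phi)$, such that for $x\in V$ and $t<\Phi$,
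\begin{equation}\label{eqz}
z_x(t)=Z_{n_k}(x)+\int_0^tw(z_x)\sum_{y\sim x}w(z_y)\,ds+q(t)1_{\{x\le2\}}+O(e(t)).
\end{equation}
Moreover,
\begin{equation}\label{eqPhi}
\Phi-t\asymp\frac{\tau(t)}{w(\tau(t))^2},
\end{equation}
and, for $t\in[t_*,\Phi)$,
\begin{equation}\label{eqW}
W(z_x(t))=\sum_{y\sim x}r_y(t)+O\Big(\frac{e(t)}{w(\tau(t))}\Big).
\end{equation}
\end{lem}

\begin{proof}
A tilde will denote an increment since generation $n_k$. By (i), we have $\tau_{n_k}\sim k$ and $\tau_{n+1}\le2\tau_n$ for $n\ge n_k$. We call \emph{block} a set $\{n:2^ik\le\tau_n<2^{i+1}k\}$. Let $F_n=O(e_n^*)$. Summation by parts on each block, together with \eqref{potter}, shows that
\begin{equation}\label{abel}
\sum_{j=n_k}^{n-1}a_j(F_{j+1}-F_j)=O(e_n^*),\qquad\sum_{j\ge n}\frac{F_{j+1}-F_j}{w_j(x)}=O\Big(\frac{e_n^*}{w(\tau_n)}\Big),
\end{equation}
provided that $(a_j)$ is bounded and has bounded variation on each block, uniformly.

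By (i) and (ii), $\tilde Z_n(x)-\tilde D_n(x)=O(e_n^*)$. Summing over $x\le y$, we obtain $\tilde N_n(y+1,y)-\tilde N_n(y,y+1)=O(e_n^*)$. By (iii), $\tilde\Lambda_n(x,y)\le2\tau_n$ and
\begin{equation}\label{NL}
\tilde N_n(x,y)=\tilde\Lambda_n(x,y)+\iota\,p(\tilde\Lambda_n(x,y))1_{\{\{x,y\}=\{1,2\}\}}+O(e_n^*).
\end{equation}
As $p$ is non-decreasing, it follows that
\[
F_n^y:=\tilde\Lambda_n(y+1,y)-\tilde\Lambda_n(y,y+1)=O(e_n^*),\qquad 1\le y<m.
\]
The increments of $\tilde\Lambda_j(x,y)$ are $w_j(x)w_j(y)\phi_j(x)$, whence
\[
\phi_j(y+1)-\phi_j(y)=\frac{F^y_{j+1}-F^y_j}{w_j(y)w_j(y+1)}.
\]
We may thus replace $\phi_j(x)$ by $\phi_j(1)$, using \eqref{abel} with sequences $a_j$ which are ratios of products of two weights. This gives
\[
\tilde\Lambda_n(x,y)=\sum_{j=n_k}^{n-1}w_j(x)w_j(y)\phi_j(1)+O(e_n^*).
\]
Let $q_n:=\iota\,p(\tilde\Lambda_n(1,2))$. Since $p$ is $1$-Lipschitz, \eqref{NL} now yields
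\begin{equation}\label{eqZn}
\tilde Z_n(x)=\sum_{j=n_k}^{n-1}w_j(x)\sum_{y\sim x}w_j(y)\phi_j(1)+q_n1_{\{x\le2\}}+O(e_n^*).
\end{equation}
In particular, $\theta_n<\Phi$ for all $n$. From \eqref{NL} and (i), we also get $w(\tau_n)^2\phi_n(1)=O(e_n^*)$. Hence \eqref{eqZn} implies \eqref{eqz}, with $q(t):=q_n$ on $[\theta_n,\theta_{n+1})$.

Summing \eqref{eqz} over $x$, we see that $\tau(\cdot)$ needs a time of order $\ell/w(\ell)^2$ to go from $\ell\ge k$ to $2\ell$. This proves \eqref{eqPhi}. For $\delta$ small, it also shows that
\begin{equation}\label{window}
\tau(t)\le2k\quad\text{and}\quad0\le z_x(t)-Z_{n_k}(x)\le C\delta k\qquad\text{for }t\le2t_*.
\end{equation}
If $C_*$ is large enough, $\tilde\Lambda(1,2)$ has reached $\delta k$ by time $t_*$, so that $q=\iota K\sqrt k$ afterwards.

Finally, let $t\in[\theta_n,\theta_{n+1})$ with $t\ge t_*$. We divide the increments of \eqref{eqZn} by $w_j(x)$, sum over $j\ge n$ and use \eqref{abel} to obtain
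\[
\sum_{j\ge n}\frac{Z_{j+1}(x)-Z_j(x)}{w_j(x)}=\sum_{y\sim x}r_y(t)+O\Big(\frac{e_n^*}{w(\tau_n)}\Big).
\]
The left-hand side differs from $W(Z_n(x))$ by at most
\[
\sum_{j\ge n}\sigma_{j+1}\Big(\frac1{w_j(x)}-\frac1{w_{j+1}(x)}\Big)=O\Big(\frac{e_n^*}{w(\tau_n)}\Big),
\]
and \eqref{eqW} follows.
\end{proof}

Since $w$ need not be smooth, we shall use the following consequence of \eqref{eqz}. Let $J$ be a time interval on which $\ell\le\tau(t)\le2\ell$, and let $h\ge e_k(\ell)$. During $J$, the function $z_x$ spends a time at most $Ch/w(\ell)^2$ in any interval of length $2h$. By Fubini's theorem, applied to the measure $dw$,
\begin{equation}\label{occ}
\int_J\big[w(z_x+h)-w(z_x-h)\big]dt\le\frac{Ch}{w(\ell)^2}\big[w(\sup_Jz_x+h)-w(\inf_Jz_x-h)\big].
\end{equation}

From now on, primed quantities refer to the realization in $\kG_1$, and unprimed ones to the realization in $\kG_0$. Let $\Gamma$ be the adjacency matrix of $V$ and set
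\[
Q(f):=\langle f,\Gamma f\rangle=2\sum_{x<m}f_xf_{x+1}.
\]
The next lemma is our substitute for the monotone coupling of \cite{T2,BSS}.

\begin{lem}\label{mono}
For $0<s\le\Phi\wedge\Phi'-t_*$, we have
\[
Q\big(r(\Phi-s)-r'(\Phi'-s)\big)\le Ck/w(k)^2.
\]
\end{lem}

\begin{proof}
Set $d(s):=r(\Phi-s)-r'(\Phi'-s)$, and write $z_x,z'_x$ for the local times at times $\Phi-s$ and $\Phi'-s$ respectively. Then $d(0+)=0$ and, for almost every $s$,
\begin{equation}\label{dQ}
\frac{d}{ds}Q(d(s))=2\sum_x\big(w(z_x)-w(z'_x)\big)(\Gamma d)_x.
\end{equation}
Suppose that $\tau(\Phi-s)\in[\ell,2\ell)$ with $\ell=2^ik$. By \eqref{eqPhi} and \eqref{potter}, we also have $\tau'(\Phi'-s)\asymp\ell$, and \eqref{eqW} gives
\[
(\Gamma d)_x=W(z_x)-W(z'_x)+O(e_k(\ell)/w(\ell)).
\]
Now $w$ is non-decreasing, whereas $W$ decreases with slope of order $1/w(\ell)$ in this range. Hence the $x$-th term of \eqref{dQ} is non-positive unless $|z_x-z'_x|\le h:=Ce_k(\ell)$. In all cases, it is at most
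\[
\frac{Ch}{w(\ell)}\big[w(z_x+h)-w(z_x-h)\big].
\]
By \eqref{occ}, these values of $s$ contribute at most $Ce_k(\ell)^2/w(\ell)^2\le C2^{-2i/3}k/w(k)^2$ to $Q(d)$. We conclude by summing over $i$.
\end{proof}

\begin{prop}\label{propa}
Under assumption (a), we have $|R'|=2$ a.s.
\end{prop}

\begin{proof}
We show that the shift of the clocks is incompatible with Lemma \ref{mono}. Set
\[
\varepsilon:=\delta+1/K,\qquad\kappa:=K\sqrt k/w(k),\qquad\omega_x:=w(Z_{n_k}(x))/w(k)\asymp1.
\]
By the uniform convergence theorem for regularly varying functions,
\begin{equation}\label{flat}
w(z)=w(k)(\omega_x+O(\delta))\qquad\text{whenever }z=Z_{n_k}(x)+O(\delta k).
\end{equation}
Let $H:=\max_x\sup_{t\le t_*}|z'_x(t)-z_x(t)|$. We subtract the two versions of \eqref{eqz} and bound the difference of the integrals by \eqref{occ}, with $\ell=k$ and $h=H+\sqrt k$. In view of \eqref{window} and \eqref{flat}, this gives
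\[
z'_x(t)-z_x(t)=q'(t)1_{\{x\le2\}}+O(\sqrt k+\delta H)\qquad\text{for }t\le t_*,
\]
where $q'$ is the function $q$ of the second realization. Thus $H\le2K\sqrt k$ for $\varepsilon$ small, and
\[
z'_x(t_*)-z_x(t_*)=K\sqrt k\,\big(1_{\{x\le2\}}+O(\varepsilon)\big).
\]
Let $g:=(r(t_*)-r'(t_*))/\kappa$. From \eqref{eqW} and \eqref{flat}, we deduce that
\begin{equation}\label{Gg}
\Gamma g=(1/\omega_1,1/\omega_2,0,\dots,0)+O(\varepsilon).
\end{equation}
If $m$ is odd, the vector $(1,0,-1,0,\dots,\pm1)$ belongs to the kernel of $\Gamma$. Taking its scalar product with \eqref{Gg} gives $1/\omega_1=O(\varepsilon)$, which is false for $\varepsilon$ small.

Assume now that $m$ is even. Then $\Gamma$ is invertible, and solving \eqref{Gg} gives $g=O(1)$, $g_1=1/\omega_2+O(\varepsilon)$ and $g_2=1/\omega_1+O(\varepsilon)$. Consequently,
\begin{equation}\label{Qg}
Q(g)=\frac2{\omega_1\omega_2}+O(\varepsilon),\qquad\langle\Gamma g,\omega\rangle=2+O(\varepsilon).
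\end{equation}
It remains to account for the difference $\Delta:=|\Phi-\Phi'|$. Apply Lemma \ref{mono} with $s=\Phi\wedge\Phi'-t_*$. We find that, for one choice of sign,
\begin{equation}\label{Qsmall}
Q(g\pm f)\le C/K^2,\qquad\text{where }f_x:=\frac1\kappa\int_{t_*}^{t_*+\Delta}w(z_x)\,dt
\]
is computed for the realization with the larger lifetime. The entries of $f$ are non-negative and comparable to each other, so that $Q(f)\ge c|f|^2$. As $g=O(1)$, \eqref{Qsmall} forces $f=O(1)$. Hence $\Delta=O(\kappa/w(k))$, which is less than $t_*$ for $k$ large. By \eqref{window} and \eqref{flat}, we may then write $\pm f=\lambda\omega+O(\delta)$ for some real $\lambda=O(1)$. Setting $\Omega:=\sum_{x<m}\omega_x\omega_{x+1}$, we get from \eqref{Qg}
\[
Q(g\pm f)=\frac2{\omega_1\omega_2}+4\lambda+2\Omega\lambda^2+O(\varepsilon)\ge\frac2{\omega_1\omega_2}-\frac2\Omega+O(\varepsilon).
\]
Since $m\ge3$, we have $\Omega\ge\omega_1\omega_2+\omega_2\omega_3$. The right-hand side is therefore at least $c-C\varepsilon$, in contradiction with \eqref{Qsmall} when $K$ is large and $\delta$ is small.
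\end{proof}

\subsection{Weights with geometric growth}
Assume (b). There exist $\rho>1$ and $c>0$ such that $w(i+j)\ge c\rho^jw(i)$ for all $i,j\ge0$. Let us call \emph{rivals} two sites of $V$ at distance $2$. A site $y\in V\setminus\{2,m-1\}$ is a \emph{trough} at generation $n$ if $Z_n(y)\le Z_n(y')$ for each of its rivals $y'$. For two rivals, set
\[
\beta_n(y,y'):=\big(\pi_n(y)+\pi_n(y')\big)\,\rho^{-|Z_n(y')-Z_n(y)|}.
\]

\begin{lem}\label{death}
For every $B$, there exists $c(B)>0$ with the following property. Let $n\ge n_0$, and suppose that generation $n$ lies on sites having the parity of $y$. If $y$ is a trough and $\beta_n(y,y')\le B$ for each rival $y'$, then $\pp\{\kE\mid\kF_n\}\le1-c(B)$.
\end{lem}

\begin{proof}
We stop the process at the first generation, from $n$ on, which is not contained in $V$. If no further particle jumps from $V$ to $y$ in the stopped process, then $\kE$ fails. Since $y\notin\{2,m-1\}$, each $x\sim y$ has its other neighbour $y'$ in $V$. Let $\hat\pp$ be the law under which the children of particles at such a site $x$ are always sent to $y'$. For each of these children, consider the probability $a$ with which it would have been sent to $y$, and let $H$ be the sum of these probabilities. As $y$ is a trough, $a\le1/2$. Thus, given $\kF_n$, the probability that no particle jumps to $y$ is
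\[
\hat\E\prod(1-a)\ge\hat\E\,4^{-H}\ge4^{-\hat\E H}.
\]
Under $\hat\pp$, the particles at $x$ in generation $j+1$ are children of particles at $y'$, or possibly at $y$ if $j=n$. The mean number of grandchildren of a particle is at most $(1+v)^2$. Therefore
\[
\hat\E H\le C\sum_{y'}\Big(\beta_n(y,y')+\hat\E\sum_{j>n}\pi_j(y')\rho^{-(Z_j(y')-Z_n(y))}\Big).
\]
Since $Z_j(y')-Z_n(y)\ge\pi_{n+1}(y')+\dots+\pi_j(y')$, the last sum is at most $\sum_{i\ge1}\rho^{-i}$. Hence $\hat\E H\le C(1+B)$.
\end{proof}

\begin{lem}\label{anti}
For each $\varepsilon>0$, there exists $B$ such that $\pp\{\beta_n(y,y')>B\mid\kF_{n-1}\}\le\varepsilon$ for all $n\ge1$ and all rivals $y,y'$.
\end{lem}

\begin{proof}
We condition also on the choice of the special particle of generation $n-1$. For a particle $u$ of this generation, let $a_u$ be the probability that a given child of $u$ lands in $\{y,y'\}$, and let $\lambda:=\sum_ua_u$. The mean of $\pi_n(y)+\pi_n(y')$ is at most $\lambda+v$, so Markov's inequality bounds the probability by $(\lambda+v)/B$.

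To handle large values of $\lambda$, write $\pi_n(y')-\pi_n(y)=\sum_u\xi_u$, where $\xi_u$ is the contribution of the children of $u$. These variables are independent. If $u$ is ordinary, then $\pp\{\xi_u=0\}\ge\mu(0)$ and $\pp\{\xi_u\ne0\}\ge ca_u$. The Kolmogorov--Rogozin inequality \cite{R} states that, for independent integer variables,
\[
\sup_j\pp\Big\{\sum_u\xi_u=j\Big\}\le C\Big(\sum_u\big(1-\sup_j\pp\{\xi_u=j\}\big)\Big)^{-1/2}.
\]
For $\lambda\ge2$, this is at most $C/\sqrt\lambda$. Now $\beta_n(y,y')>1$ requires that $\pi_n(y)+\pi_n(y')>\lambda^2$ or $|Z_n(y')-Z_n(y)|\le2\log_\rho\lambda$. This has probability at most $C\log\lambda/\sqrt\lambda$. Combining the two bounds proves the lemma.
\end{proof}

\begin{prop}\label{propb}
Under assumption (b), we have $|R'|=2$ a.s.
\end{prop}
\begin{proof}
Lemmas \ref{death} and \ref{anti} remain valid at the times $n_k+1$ and $n_k+2$. A trough at generation $n_k+2$ is also a trough at whichever of these two generations has its parity. Since $\pp\{\kE\mid\kF_n\}\to1_\kE$ a.s., we deduce that
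\begin{equation}\label{notrough}
\lim_{k\to\infty}\pp\big\{\kE\cap\{\text{there is a trough at generation }n_k+2\}\big\}=0.
\end{equation}
If $m$ is odd, the least visited odd site of $V$ is always a trough, so $\pp\{\kE\}=0$. Assume that $m$ is even. The absence of troughs at generation $n$ implies
\begin{equation}\label{chain}
Z_n(1)>Z_n(3)>\dots>Z_n(m-1),\qquad Z_n(m)>Z_n(m-2)>\dots>Z_n(2).
\end{equation}
Thus the end sites have received more particles than the set $I:=\{2,m-1\}$ which feeds them. We show that this fails with positive probability.

Let $S$ and $S'$ be the independent random walks formed by the excesses of the ordinary particles located in $I$ and outside $I$ respectively. Let $J_n$ and $J'_n$ be the numbers of these particles up to generation $n$. Set $L:=3m$, fix $K$ large, and let $\kG^k$ be the event that, for all $j\le2Lk$,
\[
\begin{array}{lll}
S_j\ge-(K+1)\sqrt k,\quad& S_j\ge-\sqrt k\ \text{ if }j\le2k,\quad& S_j\le-K\sqrt k\ \text{ if }j\ge3k,\\[2pt]
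S'_j\ge-\sqrt k,& S'_j\ge K\sqrt k\ \text{ if }j\ge k/m.&
\end{array}
\]
By Donsker's theorem, $\pp\{\kG^k\mid\kF_n\}$ converges, for each fixed $n$, to the same positive constant as $k\to\infty$. Approximating $\kE$ by events of $\kF_n$, we get $\liminf_k\pp\{\kE\cap\kG^k\}>0$. In view of \eqref{notrough}, with positive probability there are infinitely many $k$ such that $\kE\cap\kG^k$ occurs and \eqref{chain} holds both at $n'=n_k+2$ and at $n''=n_{Lk}+2$. Take such a $k$, large.

By Lemma \ref{tree}, we have $\tau_{n'}\sim k$, $\tau_{n''}\sim Lk$ and $n''=o(k)$. Whenever \eqref{chain} holds on $\kE$,
\begin{equation}\label{ends}
\max\Big(\frac{2\tau_n}m,\,Z_n(2)+Z_n(m-1)\Big)-O(1)\le Z_n(1)+Z_n(m)\le D_n(2)+D_n(m-1)+O(1).
\end{equation}
At time $n'$, this gives $J'_{n'}\ge k/m$, while $J_{n'}\le2k$. By the definition of $\kG^k$, it follows that $S_{J_n}+S'_{J'_n}\ge-2\sqrt k$ for all $n\le n''$. Hence $\sigma_{n+1}\ge U_n-2\sqrt k$ for these $n$. Summing, and using $U_n\sim vn$ and $\tau_{n''}\le2Lk$, we obtain
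\begin{equation}\label{Usmall}
U_{n''}\le C\sqrt k,
\end{equation}
where $C$ depends only on $v$ and $m$. At time $n''$, \eqref{ends} and Lemma \ref{depart} give $J_{n''-1}\ge3k$. Therefore
\[
\sum_{x\in I}\big(D_{n''}(x)-Z_{n''}(x)\big)\le S_{J_{n''-1}}+U_{n''}\le(C-K)\sqrt k.
\]
For $K>C$, this contradicts \eqref{ends}.
\end{proof}

Propositions \ref{propa} and \ref{propb} together give Theorem \ref{main}.

\section{Appendix}

\begin{lem}\label{rw}
Let $S$ be a centred random walk whose steps have finite variance, or a compensated Poisson process of rate $1$.
\begin{itemize}
\item[(a)] There exists $C$ such that, for all $k\ge1$ and $A>0$,
\[
\pp\{|S_t|\le Ae_k(t)\text{ for all }t\}\ge1-C/A^2.
\]
\item[(b)] In the Poisson case, for any bounded continuous function $f$ with $f(0)=0$,
\[
\liminf_{k\to\infty}\pp\{|S_t-\sqrt kf(t/k)|\le e_k(t)\text{ for all }t\}>0.
\]
\end{itemize}
\end{lem}

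\begin{proof}
By Kolmogorov's inequality, the probability that $|S_t|>Ae_k(t)$ for some $t$ in $[2^ik,2^{i+1}k]$ is at most $C2^{-i/3}/A^2$. The interval $[0,k]$ is treated in the same way, and (a) follows by summation.

For (b), the same computation shows that, if $L$ is large enough, then with probability at least $1/2$ and for every $k$,
\[
|S_t-S_{Lk}|+2\sqrt k\,\|f\|_\infty\le e_k(t)/2\qquad\text{for all }t\ge Lk.
\]
This event is independent of the event that $|S_t-\sqrt kf(t/k)|\le\sqrt k/2$ on $[0,Lk]$, whose probability has a positive limit by Donsker's theorem. The required bound holds on their intersection.
\end{proof}

\end{document}
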